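\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\Zm}[2]{\Z_{2^{\min\{#1,#2\}}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Homotopy groups of $\mathbf{A}_3^2$-complexes through dimension ten]{2-local homotopy groups of indecomposable $\mathbf{A}_3^2$-complexes through dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the 2-local groups $\pi_8$, $\pi_9$ and $\pi_{10}$ of every elementary Chang complex in $\mathbf{A}_3^2$. With the known results on spheres and Moore spaces, this gives the homotopy groups of all 2-local indecomposable $\mathbf{A}_3^2$-complexes through dimension ten. We also prove a splitting that holds in all dimensions $k\geq5$, and find the exact range of parameters for it. The method is to reduce to stable homotopy by means of two principal $S^3$-bundles.
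\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\mathbf{A}_n^2$-complex is an $(n-1)$-connected finite complex of dimension at most $n+2$. For $n\geq3$, Chang \cite{Chang} showed that it is homotopy equivalent to a wedge of indecomposable ones of three kinds:
\begin{itemize}
\item[(i)] the spheres $S^n$, $S^{n+1}$, $S^{n+2}$;
\item[(ii)] the Moore spaces $M_d^k=S^k\cup_de^{k+1}$, with $k=n,n+1$ and $d$ a prime power;
\item[(iii)] the elementary Chang complexes, for $r,s\geq1$,
\begin{align*}
C_\eta^{n+2}&=S^n\cup_\eta e^{n+2},& C^{n+2,s}&=(S^n\vee S^{n+1})\cup_{\eta+2^s}e^{n+2},\\
C_r^{n+2}&=C_\eta^{n+2}\cup_{2^r}e^{n+1},& C_r^{n+2,s}&=C^{n+2,s}\cup_{2^r}e^{n+1}.
\end{align*}
In the second line the last cell is attached to the bottom sphere.
\end{itemize}

Hilton \cite{Hilton} found $\pi_{n+1}$ and $\pi_{n+2}$ of these spaces. For $n=3$, Zhu and Pan \cite{ZP} computed the 2-local groups $\pi_6$ and $\pi_7$, and Jin and Zhu \cite{JZ} then obtained $\pi_{n+3}$ and $\pi_{n+4}$ for all $n$. More is known for Moore spaces. Extending Wu's work \cite{WuMem} on the case $r=1$, Zhu \cite{Zhu} determined $\pi_k(M^3_{2^r})$ for $k\leq10$ and $\pi_k(M^4_{2^r})$ for $k\leq14$. Two individual Chang complexes have also been studied: $C_\eta^5=\Sigma\CP$ by Mukai \cite{Mukai}, and $C^{5,1}=\Sigma(\mathbb RP^4/\mathbb RP^1)$ by Wu \cite{WuProd,WuMem}. We include these two without claiming novelty for them. For the three infinite families of Chang complexes in $\mathbf{A}_3^2$, the calculations known to us stop at $\pi_7$. We carry them three dimensions further.

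\begin{theorem}\label{main}
Put $m=\min\{r,s\}$ and $t=\min\{r,s+1\}$. After localization at $2$ the following hold.
\begin{itemize}
\item[(1)]
\begin{align*}
\pi_8(C_\eta^5)&\cong\Z_2\oplus\Z_4;\\
\pi_8(C^{5,s})&\cong\Z_2^{3-\epsilon_s}\oplus\Z_4\oplus\Z_{2^s};\\
\pi_8(C_r^5)&\cong\begin{cases}\Z_2^3\oplus\Z_8,&r=1,\\ \Z_2^3\oplus\Z_4\oplus\Z_{2^r},&r\geq2;\end{cases}\\
\pi_8(C_r^{5,s})&\cong\begin{cases}\Z_2^{7-\epsilon_s}\oplus\Zm{s}{3},&r=1,\\ \Z_2^{6-\epsilon_s}\oplus\Z_4\oplus\Z_{2^m}\oplus\Z_{2^r},&r\geq2.\end{cases}
\end{align*}
\item[(2)]
\begin{align*}
\pi_9(C_\eta^5)&\cong\Z_2\oplus\Z_{(2)};\\
\pi_9(C^{5,s})&\cong\Z_2^{3-\epsilon_s}\oplus\Zm{s}{2}\oplus\Z_{2^s};\\
\pi_9(C_r^5)&\cong\Z_2^3\oplus\Zm{r}{2}\oplus\Z_{2^r};\\
\pi_9(C_r^{5,s})&\cong\begin{cases}\Z_2^9,&r=1,\ s=1,\\ \Z_2^9\oplus\Z_4,&r=1,\ s=2,\\ \Z_2^{11},&r=1,\ s\geq3,\\ \Z_2^{6-\epsilon_s}\oplus\Z_4\oplus\Zm{m}{2}\oplus\Z_{2^m}^2\oplus\Z_{2^t},&r\geq2.\end{cases}
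\end{align*}
\item[(3)]
\begin{align*}
\pi_{10}(C_\eta^5)&\cong\Z_2\oplus\Z_8;\\
\pi_{10}(C^{5,s})&\cong\Z_2^{1-\epsilon_s}\oplus\Zm{s+1}{3}^2\oplus\Z_{2^s}^2;\\
\pi_{10}(C_r^5)&\cong\Z_2\oplus\Zm{r}{3}\oplus\Zm{r+1}{3}\oplus\Z_{2^r}^2;\\
\pi_{10}(C_r^{5,s})&\cong\Z_2^{1-\epsilon_s}\oplus\Zm{m}{3}\oplus\Zm{m+1}{3}\oplus\Zm{r+1}{3}\oplus\Zm{s+1}{3}\\
&\qquad\oplus\Z_{2^m}^2\oplus\Z_{2^{m+1}}\oplus\Z_{2^t}\oplus\Z_{2^r}.
\end{align*}
\end{itemize}
\end{theorem}

Here $\Z_d^j$ is the sum of $j$ copies of $\Z/d$, while $\epsilon_1=1$ and $\epsilon_j=0$ for $2\leq j\leq\infty$. Away from $2$ the four spaces are $S^3\vee S^5$, $S^3$, $S^5$ and a point, so their odd torsion is read from the tables for spheres.

The second result has no upper bound on the dimension. The subscript $0$ denotes the component of the base point.

\begin{theorem}\label{split}
There is a $2$-local homotopy equivalence
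\[\Omega_0^4C_r^{5,s}\simeq\Omega_0^3S^3\times\Omega_0^4(C^{5,s}\vee C_r^{8,s})\]
if and only if $r\geq\max\{2,s\}$. In that case, for every $k\geq5$,
\[\pi_k(C_r^{5,s})\cong\pi_{k-1}(S^3)\oplus\pi_k(C^{5,s})\oplus\pi_k\Big(\bigvee_{j\geq0}C_r^{8,s}\wedge(C^{4,s})^{\wedge j}\Big).\]
\end{theorem}

The calculations in \cite{ZP,JZ,Zhu} analyse the fibre of a pinch map through Gray's construction. We use that construction only in an auxiliary role. Our main step is to split off a few explicit classes, so that what remains is the homotopy of a 5-connected complex. Such homotopy is stable through dimension ten, which is where our explicit results end; for $k\geq11$, Theorem \ref{split} is a reduction and not a computation. The idea of splitting off the homotopy of $S^3$ with a principal bundle comes from Wu's decomposition of $\Omega_0^3\Sigma\mathbb RP^2$ \cite{WuProd}.

Section \ref{sec:B} proves Theorem \ref{main} for $C_\eta^5$ and $C^{5,s}$. Section \ref{sec:X} treats the other two families and proves Theorem \ref{split}. One stable calculation is left to the Appendix.

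\section{Notation and lemmas}

All spaces are pointed and localized at $2$. We write $C_f$ for a mapping cone, $i$ for the inclusion of a bottom cell and $q$ for the pinch onto a top cell. Subscripts on $\eta$ and $\nu$ are often omitted. We use Toda's generators and the following facts \cite[Chapter V]{Toda}:
\begin{gather*}
\pi_6(S^3)=\Z_4\{\nu'\},\quad\pi_7(S^3)=\Z_2\{\nu'\eta\},\quad\pi_8(S^3)=\Z_2\{\nu'\eta^2\},\quad\pi_9(S^3)=\pi_{10}(S^3)=0,\\
\pi_k(S^4)=\nu_4\pi_k(S^7)\oplus\Sigma\pi_{k-1}(S^3),\quad\pi_{11}(S^4)=0,\quad[\iota_4,\iota_4]=\pm(2\nu_4-\Sigma\nu'),\\
\pi_8(S^5)=\Z_8\{\nu_5\},\quad\pi_9(S^5)=\Z_2\{\nu_5\eta\},\quad\pi_{10}(S^5)=\Z_2\{\nu_5\eta^2\},\quad\pi_{11}(S^5)=\Z_2\{\nu_5^2\},\\
\eta_3^3=2\nu',\quad\Sigma^2\nu'=2\nu_5,\quad\eta_3\nu_4=\nu'\eta,\quad\eta_3\Sigma\nu'=0,\quad\pi_{10}(S^6)=0.
\end{gather*}
The Jacobi identity gives $[[\iota_4,\iota_4],\iota_4]=0$. For $n\geq3$, the identity of $M^n_{2^j}$ has order $2^j$ if $j\geq2$, and twice the identity of $M_2^n$ is $i\eta q$. An extension $\bar\eta:M_2^{n+1}\to S^n$ of $\eta$ satisfies $2\iota_n\circ\bar\eta=\eta^2q$. On 5-connected complexes, $\pi_k$ is stable and additive on wedges for $k\leq10$.

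Throughout, $B=\Sigma B'$ is $C^{5,s}$ or $C_\eta^5$, with $B'=C^{4,s}$ or $\CP$. Put $N=2^s$. Let $x$ and $z$ be the inclusions of $S^3$ and $S^4$ in $B$, and also their desuspensions. The 5-cell of $B$ is attached by
\[g=x\eta+Nz.\]
The case $B=C_\eta^5$ is referred to as $s=\infty$; all terms involving $z$ are then omitted.

\begin{lemma}[Gray \cite{Gray}; see {\cite[Section 2]{ZP}}]\label{gray}
Let $f:S^4\to Y$ be a map to a simply connected suspension. The homotopy fibre of $q:C_f\to S^5$ contains $Y\cup_{[f,1_Y]}C\Sigma^3Y$, naturally in $(Y,f)$, and the connecting homomorphism sends $\Sigma\beta$ to $f\beta$. If $Y=S^4$, the other cells of the fibre have dimension at least $12$.
\end{lemma}

Let $W=\Sigma W'$ with $W'$ simply connected. For a 5-connected complex $K$ put
\[\wh K=K\vee(K\wedge W')\vee(K\wedge W'\wedge W').\]
Unless we say otherwise, $W=B$. If $K$ is a double suspension, $W\subset Y$ and $f:K\to Y$, put
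\[\wh f=\big(f,\ [f,1_W],\ [[f,1_W],1_W]\big):\wh K\to Y.\]
This is additive in $f$ and natural for suspension maps in $K$. The next lemma is a form of a classical description of relative homotopy groups, due to James \cite{James} in the case of one cell.

\begin{lemma}\label{rel}
Suppose that $Y=W$, or that $Y$ is obtained from $W\vee S^6$ by attaching cells of dimension at least $7$. Then $Y\to C_f$ extends over $C_{\wh f}$, and the extension induces natural isomorphisms
\[\pi_k(\wh K)\cong\pi_{k+1}(C_f,Y),\qquad k\leq10,\]
under which the boundary map is $\wh f_*$.
\end{lemma}

\begin{proof}
The space $C_f$ is the homotopy pushout of the two maps $(0,1),(f,1):K\vee Y\to Y$. Both are 6-connected. By the Blakers--Massey theorem, the map from the fibre $K\rtimes\Omega Y$ of $(0,1)$ to the fibre of $Y\to C_f$ is 11-connected. If $Y=\Sigma Y'$, then $K\rtimes\Omega Y\simeq\bigvee_{j\geq0}K\wedge Y'^{\wedge j}$, mapped to $K\vee Y$ by iterated Whitehead products \cite{GrayHM}. For $Y=W$ or $W\vee S^6$, the summands outside $\wh K$ are 10-connected. Attaching cells of dimension at least $7$ to $Y$ changes $K\rtimes\Omega Y$ only by cells of dimension at least $12$.
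\end{proof}

The same wedge decomposition shows that
\begin{equation}\label{HM}
\pi_k(B\vee S^6)=\pi_k(B)\oplus\pi_k(\wh{S^6}),\qquad k\leq10.
\end{equation}

\begin{lemma}\label{compare}
In the situation of Lemma \ref{rel}, suppose that $\wh f\simeq\gamma u$, where $u:\wh K\to G$, $\gamma:G\to Y$ and $G$ is $5$-connected. Then $\gamma$ extends to $C_u\to C_f$, and there is an exact sequence, beginning with $k=10$,
\[\pi_{k+1}(C_f)\to\pi_k(G)\to\pi_k(Y)\oplus\pi_k(C_u)\to\pi_k(C_f)\to\cdots,\]
whose first map vanishes on the image of $\pi_{k+1}(Y)$. In particular, if $\gamma_*$ is injective and $\pi_k(Y)=\gamma_*\pi_k(G)\oplus\Gamma_k$ for all $k\leq10$, then $\pi_k(C_f)=\pi_k(C_u)\oplus\Gamma_k$ for all $k\leq10$.
\end{lemma}

\begin{proof}
Use the composite $C_u\to C_{\wh f}\to C_f$. For $k\leq10$, the first map in
\[\pi_k(\wh K)\to\pi_{k+1}(C_u,G)\to\pi_{k+1}(C_f,Y)\]
is onto by the Blakers--Massey theorem, and the composite is bijective by Lemma \ref{rel}. So the second map is bijective. The stated sequence is the Mayer--Vietoris sequence of the resulting ladder.
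\end{proof}

Extension problems will be settled by the following standard observation.

\begin{lemma}\label{ext}
Let $f:K\to Y$ be any map, and let $\bar\beta:M_d^{k-1}\to K$ extend $\beta\in\pi_{k-1}(K)$. If $f\bar\beta=\kappa q$ with $\kappa\in\pi_k(Y)$, then $\beta$ has a coextension $\wt\beta\in\pi_k(C_f)$ with $d\wt\beta=\pm\kappa$.
\end{lemma}

\begin{proof}
The pair $(\bar\beta,\kappa)$ induces a map $S^k\simeq C_q\to C_f$, and $S^k\to C_q$ has degree $\pm d$.
\end{proof}

We need the following stable groups \cite{Hilton}, \cite[Theorem 1.1]{JZ}:
\begin{equation}\label{stable}
\pi_k(C_c^{8,e})\cong\Z_2^2,\qquad\Z_2^2\oplus\Zm{c}{2},\qquad\Zm{c+1}{3}\oplus\Zm{e}{3}
\end{equation}
for $k=8,9,10$ respectively. If $a$ and $b$ are the inclusions of $S^6$ and $S^7$ in $C^{8,1}$, the defining cofibration gives, for the same $k$,
\begin{equation}\label{stable1}
\pi_k(C^{8,1})=\Z_2\{b\eta\},\qquad\Z_4\{a\nu\}\oplus\Z_2\{b\eta^2\},\qquad\Z_2\{b\nu\}.
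\end{equation}
Let $\zeta$ generate the stable group $\pi_4^S(\CP)$; it has degree $2$ on the top cell.

\begin{lemma}\label{smash}
Let $1\leq m\leq s$. Let $T$ be $M_{2^m}^6$, $C^{8,m}$ or $C_r^{8,m}$, where $m=\min\{r,s\}$ in the last case, and let $a$ be its bottom class. The groups $\pi_8(T\wedge B')$ and $\pi_{10}(T\wedge B'\wedge B')$ are copies of $H_6(T)$, generated by $a\wedge x$ and $a\wedge x\wedge x$.

If $s=\infty$, then $\pi_9(T\wedge B')\cong H_7(T)$ and $\pi_{10}(T\wedge B')=H_6(T)\{a\wedge\zeta\}$. If $s<\infty$, the groups are as follows.
\[\begin{array}{c|c|c}
T&\pi_9(T\wedge B')&\pi_{10}(T\wedge B')\\ \hline
M^6_{2^m}&\Z_{2^m}&\text{an extension of $\Z_{2^m}$ by the subgroup $\Z_2\{(a\wedge z)\eta\}$}\\
C^{8,m}&\Z_{2N}\{a\wedge z\}\oplus\Z_{2^m}&\Z_{2^{m+1}}\\
C_r^{8,m}&\Z_{2^t}\oplus\Z_{2^m}&\Z_{2^t}\oplus\Z_{2^{m+1}}
\end{array}\]
\end{lemma}

The proof is in the Appendix. For $1\leq m\leq s<\infty$ define
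\[U_m=C_m^{8,s+1}\vee\big((M^6_{2^m}\wedge B')\cup_{(a\wedge z)\eta}e^{11}\big)\vee(M^6_{2^m}\wedge B'\wedge B').\]
Thus $U_m$ is obtained from $\wh{M^6_{2^m}}$ by attaching cells of dimensions $7$, $8$ and $11$. By \eqref{stable} and Lemma \ref{smash},
\begin{equation}\label{U}
\begin{aligned}
\pi_8(U_m)&\cong\Z_2^2\oplus\Z_{2^m},\qquad\pi_9(U_m)\cong\Z_2^2\oplus\Zm{m}{2}\oplus\Z_{2^m},\\
\pi_{10}(U_m)&\cong\Zm{m+1}{3}\oplus\Zm{s+1}{3}\oplus\Z_{2^m}^2.
\end{aligned}
\end{equation}
When $s=\infty$, we let $U_m$ be a point.

\section{The Chang complexes $C_\eta^5$ and $C^{5,s}$}\label{sec:B}

\subsection{A principal bundle and some relations}

Write $B=S^3\cup_\phi CA$, where $A=M_N^3$ and $\phi=\eta_3q$ if $s<\infty$, and $A=S^4$ and $\phi=\eta_3$ if $s=\infty$. Let
\[E=S^3\cup(CA\times S^3)\]
be the principal $S^3$-bundle over $\Sigma A$ with clutching map $\phi$. It is the pullback of $SU(3)\to S^5$ along $q:\Sigma A\to S^5$. Put $P=\Sigma^3A$. Removing the top cell of the factor $S^3$ shows that
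\[E=B\cup_\omega CP\qquad\text{for a map }\omega:P\to B.\]
If $q_B:B\to\Sigma A$ is the pinch map, then
\begin{equation}\label{wh}
[1_B,x]=\pm\,\omega\circ\Sigma^2q_B.
\end{equation}
To see this, note that the action $B\times S^3\to E$ restricts to $(1_B,x)$ on $B\vee S^3$, and so lifts $[1_B,x]$ to the fibre of $B\to E$. By Lemma \ref{rel}, $P$ maps to this fibre by a 7-connected map. As $\Sigma^2B$ has dimension $7$, the lift factors through $P$. The suspension of the factor is, up to sign, the map $q_B\wedge1:B\wedge S^3\to E/B$ induced by the action. Freudenthal's theorem now gives \eqref{wh}.

For $s<\infty$, let $p$ denote the bottom class of $P$ and also its image in $B$. By \eqref{wh}, $p=\pm[x,z]$. Put $h=z\nu_4$ and $h'=z\Sigma\nu'$. We have $(N\iota_4)\nu_4=N^2\nu_4-\binom N2\Sigma\nu'$ by \cite[Lemma A.1]{ZP}, and $[x\eta,Nz]=0$. Hence, in $S^3\vee S^4$,
\begin{equation}\label{relY}
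\begin{gathered}
g\eta^2=2x\nu',\qquad g\Sigma\nu'=Nh',\qquad g\nu_4=x\nu'\eta+N^2h-\tbinom N2h',\\
[g,z]=p\eta\pm(2Nh-Nh').
\end{gathered}
\end{equation}
These classes vanish in $B$. So in $B$,
\begin{equation}\label{relB}
\begin{gathered}
2x\nu'=0,\qquad Nh'=0,\qquad p\eta=2Nh,\qquad4Nh=0,\\
x\nu'\eta=\tbinom N2h'-N^2h,\qquad x\nu'\eta^2=\epsilon_sh'\eta,\qquad[p,z]\eta=0.
\end{gathered}
\end{equation}
The last relation holds because $[p\eta,z]=\pm N[[z,z],z]$.

\begin{lemma}\label{xi}
For $s\geq2$ there are $\xi\in\pi_8(B)$ of order $4$ and $\chi\in\pi_{10}(B)$ of order $2$, projecting to $\pm2\nu_5$ and $\nu_5\eta^2$ in $S^5$. For $s=1$ there is $\xi\in\pi_8(B)$ projecting to $4\nu_5$, with $2\xi=x\nu'\eta^2=h'\eta$.
\end{lemma}

\begin{proof}
Take $(\beta,d)=(\nu',4)$ if $s\geq2$, and $(\beta,d)=(2\nu',2)$ if $s=1$. Extend $\beta$ to $\bar\beta:M_d^6\to S^3$. For finite $s$ we have $N\bar\beta=0$; when $s=1$ this is because $2\bar\beta=\beta\eta q=0$. Thus
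\[g\Sigma\bar\beta=x\eta_3\Sigma\bar\beta=x\kappa q,\qquad\pm\kappa\in\{\eta_3,\Sigma\beta,d\iota_7\}_1\subset\pi_8(S^3).\]
Lemma \ref{ext} gives a coextension $\xi$ of $\Sigma\beta$ with $d\xi=x\kappa$. For $s\geq2$ this is zero by \eqref{relB}. For $s=1$, Proposition 2.6 of \cite{Toda} and the relation $\Delta\nu_5=\pm\eta_2\nu'$ in the EHP sequence give
\[H(\kappa)\in\Delta^{-1}(2\eta_2\nu')\circ2\iota_8=\{4\nu_5\}.\]
So $\kappa=\nu'\eta^2$.

For $s\geq2$, \eqref{relY} gives $g\nu_4\eta\bar\eta=x\nu'\eta^2\bar\eta$. This vanishes because $[M_2^9,S^3]=0$. Lemma \ref{ext} supplies $\chi$ as a coextension of $\nu_4\eta^2$.
\end{proof}

\subsection{The homotopy groups of $E$}

The exact sequence of $S^3\to SU(3)\to S^5$ has connecting map $\Sigma\beta\mapsto\eta_3\beta$. It gives the known groups \cite{MT}
\begin{equation}\label{SU}
\pi_k(SU(3))=\Z_2\{x\nu'\},\ 0,\ \Z_4,\ 0,\ \Z_2\qquad(k=6,\dots,10).
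\end{equation}
The generators in dimensions $8$ and $10$ project to $2\nu_5$ and $\nu_5\eta^2$.

Let $s<\infty$. There is a fibration $F\to E\to SU(3)$, where $F$ is the fibre of $M_N^4\to S^5$. Its bottom sphere maps to $z$. By Lemma \ref{gray}, the 11-skeleton of $F$ is $J=S^4\cup_{N[\iota_4,\iota_4]}e^8$. Apply Lemma \ref{rel} with $W=S^4$ and $K=S^7$. We obtain $\pi_k(F)=\pi_k(S^4)$ for $k=6,8$, together with
\begin{gather*}
\pi_7(F)=\pi_7(S^4)/\langle2N\nu_4-N\Sigma\nu'\rangle,\\
0\to\pi_9(S^4)\to\pi_9(F)\to\Z_2\{\tau\}\to0,\\
0\to\Zm{s+1}{3}\{\nu_4^2\}\to\pi_{10}(F)\to\Z_2\{\tau\eta\}\to0,
\end{gather*}
where $\tau$ is a coextension of $\eta_7$.

The connecting map of $F\to E\to SU(3)$ factors through $\pi_*(S^5)$. By Lemma \ref{gray}, it sends the generators of $\pi_8(SU(3))$ and $\pi_{10}(SU(3))$ to $N\Sigma\nu'$ and $\epsilon_s\Sigma\nu'\eta^2$. It vanishes on $\pi_{11}(SU(3))$, since $N^2\nu_4^2=0$ in $F$. Therefore
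\begin{equation}\label{piE}
\begin{gathered}
\pi_6(E)=\Z_2\{x\nu'\}\oplus\Z_2\{z\eta^2\},\qquad\pi_7(E)=\Z_{2N}\{h\}\oplus\Zm{s}{2}\{h'\},\\
0\to\Z_2\{h\eta\}\oplus\Z_2\{h'\eta\}\to\pi_8(E)\to\Zm{s}{2}\to0,\\
\pi_9(E)=\pi_9(F)/\langle\epsilon_sh'\eta^2\rangle,\qquad0\to\pi_{10}(F)\to\pi_{10}(E)\to\Z_2^{1-\epsilon_s}\to0.
\end{gathered}
\end{equation}
The two quotients on the right are generated by the images of $\xi$ and $\chi$.

\begin{lemma}\label{eleven}
The cokernel of $\pi_{11}(B)\to\pi_{11}(E)$ has order at most $2$. It is zero if $s=\infty$.
\end{lemma}

\begin{proof}
If $s=\infty$, then $\nu_5^2$ lifts to $B$ because $\pi_{10}(S^3)=0$. The fibre $S^3$ of $E\to S^5$ lies in $B$, so the cokernel is zero.

Let $s<\infty$. The fibre of $B\to S^5$ contains $L=(S^3\vee S^4)\cup_{[g,z]}e^8$. By \eqref{relY},
\[[g,z]\nu_7=\pm2Nh\nu_7,\qquad g\nu_4\nu_7=N^2h\nu_7.\]
Hence $g\nu_4\nu_7=0$ in $L$, and $\nu_5^2$ lifts to $B$. The fibre of $E\to S^5$ is $S^3\times F$. It is therefore enough to bound the cokernel of the map $\pi_{11}(L)\to\pi_{11}(J)$ induced by collapsing $S^3$.

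Since $\pi_{11}(S^4)=0$, Lemma \ref{rel} identifies $\pi_{11}(J)$ with
\[\{(c\nu_7,n\iota_{10}):8\mid2Nc\}\subset\pi_{10}(S^7\vee S^{10}).\]
By the same lemma with $W=S^3\vee S^4$, such an element is the image of a class in $\pi_{11}(L,S^3\vee S^4)$ with boundary $c[g,z]\nu_7+n[[g,z],z]=n[p\eta,z]$. This boundary vanishes when $n$ is even.
\end{proof}

\subsection{Calculating $\pi_k(C_\eta^5)$ and $\pi_k(C^{5,s})$}

Let $G=U_s$ if $s<\infty$, and $G=\wh{S^7}$ if $s=\infty$. In both cases $G$ contains $\wh P$.

\begin{proposition}\label{propB}
The map $\wh\omega$ extends to $\gamma:G\to B$. For $k\leq10$, the homomorphism $\gamma_*$ is injective and $\pi_k(B)=\gamma_*\pi_k(G)\oplus\Gamma_k$, where $\Gamma_k=\pi_k(B)$ for $k\leq5$ and
\begin{gather*}
\Gamma_6=\Z_2\{x\nu'\}\oplus\Z_2\{z\eta^2\},\qquad\Gamma_7=\Zm{s}{2}\{h'\},\\
\Gamma_8=\Z_4\{\xi\}\oplus\Z_2^{1-\epsilon_s}\{h'\eta\},\qquad\Gamma_9=\Z_2^{1-\epsilon_s}\{h'\eta^2\},\qquad\Gamma_{10}=\Z_2^{1-\epsilon_s}\{\chi\}.
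\end{gather*}
For $s=\infty$ the summands involving $z$ or $h'$ are omitted.
\end{proposition}

\begin{proof}
Let $s=\infty$. By \eqref{SU}, \eqref{relB} and Lemma \ref{xi}, $\Gamma_k$ maps isomorphically to $\pi_k(E)$ for $6\leq k\leq10$. The claim follows from Lemma \ref{eleven} and the exact sequence of $(E,B)$, as described by Lemma \ref{rel}.

Let $s<\infty$, and let $G_0=(\wh P\vee S^7)\cup_{p\eta+2N\iota_7}e^8$ be $G$ without the attached 11-cell. By \eqref{relB}, $(\wh\omega,h)$ extends to $\gamma:G_0\to B$. Apply Lemma \ref{compare} to $f=\omega$ and the inclusion $u:\wh P\to G_0$. Here $C_u\simeq M_{2N}^7$. We get a map $\mu:M^7_{2N}\to E$ with $\mu i=h$, and an exact sequence
\begin{equation}\label{MV}
\pi_{k+1}(E)\to\pi_k(G_0)\to\pi_k(B)\oplus\pi_k(M^7_{2N})\to\pi_k(E)\to\cdots\qquad(k\leq10).
\end{equation}
For $k=7,8,9,10$, the groups $\pi_k(M^7_{2N})$ are
\[\Z_{2N}\{i\},\qquad\Z_2\{i\eta\},\qquad\Z_2\{i\eta^2\}\oplus\Z_2\{\wt\eta\},\qquad\Zm{s+1}{3}\{i\nu\}\oplus\Z_2\{\wt\eta\eta\}.\]
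The class $\wt\eta$ does not lift to $G_0$, because its boundary is $p\eta^2\neq0$ in $\pi_8(P)$. By \eqref{MV}, $\mu\wt\eta$ does not lift to $B$. So $\mu\wt\eta\equiv\tau$ modulo the image of $\pi_9(S^4)$, and $\mu\wt\eta\eta\equiv\tau\eta$ modulo the image of $\pi_{10}(S^4)$.

Comparison with \eqref{piE} now shows that $\mu_*$ is injective for $6\leq k\leq10$. It also shows, using \eqref{relB} and Lemma \ref{xi}, that $\Gamma_k$ maps isomorphically onto a complement of the image of $\mu_*$. It follows from \eqref{MV} that $\pi_k(B)=\gamma_*\pi_k(G_0)\oplus\Gamma_k$ for $k\leq10$, and that $\gamma_*$ is injective for $k\leq9$.

For $k=10$, the kernel of $\gamma_*$ has order at most $2$ by \eqref{MV} and Lemma \ref{eleven}. It contains $(p\wedge z)\eta$ by \eqref{relB}, and this class is nonzero by Lemma \ref{smash}. Attaching the 11-cell therefore kills exactly the kernel.
\end{proof}

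For $s=\infty$, the groups $\pi_8(G),\pi_9(G),\pi_{10}(G)$ are $\Z_2$, $\Z_2\oplus\Z_{(2)}$ and $\Z_8$. For $s<\infty$ they are given by \eqref{U} with $m=s$. This proves Theorem \ref{main} for $C_\eta^5$ and $C^{5,s}$.

\section{The Chang complexes $C_r^5$ and $C_r^{5,s}$}\label{sec:X}

\subsection{The pullback of the Hopf bundle}

Let $X=B\cup_{2^rx}e^4$. This is $C_r^{5,s}$ for $s<\infty$, and $C_r^5$ for $s=\infty$. Let $S^3\to\wt X\to X$ be the pullback of $S^7\to S^4$ along $X\to X/B=S^4$. Denote by $\alpha$ the inclusion of $S^6$ in $B\vee S^6$.

\begin{lemma}\label{cells}
There is an equivalence $\wt X\simeq Z\cup_\theta e^7$, where
\[Z=(B\vee S^6)\cup_{2^r\omega+\alpha\Sigma^3\phi}CP,\qquad\theta=2^r\alpha+\epsilon_rx\nu'.\]
The map $B\to\wt X$ covers $B\subset X$, and the inclusion of the fibre is $-2^rx$.
\end{lemma}

\begin{proof}
The space $\wt X$ is glued from $B\times S^3$ and $D^4\times S^3$ by $(v,w)\mapsto(x(v^{2^r}),vw)$. Let $Z$ be the union of $B\times S^3$ and $D^4\times\{1\}$; its complement is a 7-cell. Up to homotopy, the 4-cell is attached to $B\vee S^3$ by $2^rx+\iota_3$. It thus identifies the fibre with $-2^rx$, and $Z$ is the cone of $[1_B,-2^rx]:\Sigma^2B\to B$. By \eqref{wh} this map is $\pm(2^r\omega)\Sigma^2q_B$. The cofibre of $\Sigma^2q_B$ is $\Sigma^3\phi:P\to S^6$, so $Z$ is the homotopy pushout of $\pm2^r\omega$ and $\Sigma^3\phi$. Since $\Sigma^3\phi$ has order $2$, this gives the stated form of $Z$. In particular $2^rp=0$ in $Z$.

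The 7-cell lies over the Moore space $M^3_{2^r}\subset X$. The total space over this Moore space is
\begin{equation}\label{Mtilde}
\wt M\simeq(S^3\vee S^6)\cup_{c\nu'+2^r\alpha_0}e^7
\end{equation}
for some $c$, where $\alpha_0$ is the inclusion of $S^6$. Here we use $[\iota_3,\iota_3]=0$ and the fact that the gluing map of $S^3\times S^3$ has degree $2^r$. There is an exact sequence
\[\pi_6(S^3)\xrightarrow{-2^r}\pi_6(\wt M)\to\pi_6(M^3_{2^r})\to\pi_5(S^3)\to0.\]
It splits at the right, by the composite of $\eta$ with a lift of $\eta_3$. If $c$ is odd, then $\pi_6(\wt M)$ is cyclic and $\pi_6(M^3_{2^r})$ is generated by two elements. If $c$ is even and $r=1$, then $\pi_6(M_2^3)\cong\Z_2^3$. By \cite[Theorem 1.1]{ZP}, this group needs three generators for $r\geq2$, and is $\Z_4\oplus\Z_2$ for $r=1$. Hence $c\equiv\epsilon_r\pmod2$.

Both $\alpha_0$ and $\alpha$ generate $\pi_6(Z,B)\cong\Z_{(2)}$. After a change of sign, they differ by an element of $\pi_6(B)$. By Proposition \ref{propB}, that group is generated by $p$ and elements of order $2$, so its image in $\pi_6(Z)$ is killed by $2^r$. Since $2x\nu'=0$, the formula for $\theta$ follows.
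\end{proof}

The fibre inclusion vanishes on $\pi_k(S^3)$ for $6\leq k\leq10$, by \eqref{relB}. In particular $\nu'$ lifts to $\pi_7(X)$. Composing the lift with $\eta$ and $\eta^2$ gives splittings, so for every $r\geq1$,
\begin{equation}\label{XX}
\pi_8(X)\cong\pi_8(\wt X)\oplus\Z_2,\qquad\pi_9(X)\cong\pi_9(\wt X)\oplus\Z_2,\qquad\pi_{10}(X)\cong\pi_{10}(\wt X).
\end{equation}

\subsection{The splitting in all dimensions}

\begin{proof}[Proof of Theorem \ref{split}]
Cohen \cite{Cohen} proved that $\Omega^2(S^3\langle3\rangle)$ is a 2-local retract of $\mathrm{Map}_*(M_2^2,S^5)$. The identity of $M_2^3$ has order $4$, so after looping once we see that the fourth power map of $\Omega_0^3S^3$ is null. Let $r\geq2$. By Lemma \ref{cells}, the fibre inclusion factors through the $(-2^r)$-th power map of $S^3$. It thus induces a null map $\Omega_0^3S^3\to\Omega^3\wt X$. So $\Omega_0^4X\to\Omega_0^3S^3$ has a section, and loop multiplication gives
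\[\Omega_0^4X\simeq\Omega_0^3S^3\times\Omega_0^4\wt X.\]
If moreover $r\geq s$, then $2^r$ kills the identity of $P=M_N^6$. Hence $2^r\omega=0$, and Lemma \ref{cells} gives $\wt X\simeq C^{5,s}\vee C_r^{8,s}$. The formula for $\pi_k$ follows from \cite{GrayHM}.

Conversely, the stated equivalence forces $\pi_6(C_r^{5,s})\cong\Z_2^3\oplus\Z_{2^s}\oplus\Z_{2^r}$. By \cite[Theorem 1.1]{ZP}, this group is $\Z_2^3\oplus\Z_4$ for $r=1$, and $\Z_2^3\oplus\Z_{2^m}\oplus\Z_{2^r}$ for $r\geq2$. Therefore $r\geq2$ and $m=s$.
\end{proof}

\subsection{Calculating $\pi_k(X)$ for $r\geq2$}\label{sub:r2}

Let $K=P\vee S^6$. Define the suspension map $f_0:K\to P\vee S^6$ to be $2^r1_P+\Sigma^3\phi$ on $P$, and $2^r\iota_6$ on $S^6$. By Lemma \ref{cells}, $\wt X$ is the cone of $f=(\omega\vee1)f_0:K\to B\vee S^6$. Put $D=C_{f_0}$ and $T=C_r^{8,m}$.

If $s=\infty$, then $m=r$ and $D=T$. If $s<\infty$, we claim that
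\begin{equation}\label{D}
D\simeq M^6_{2^m}\vee T,
\end{equation}
with $p$ the bottom class of the first summand. The 7-skeleton of $D$ is $M^6_{2^m}\vee M^6_{2^r}\vee S^7$, with bottom classes $p$ and $\alpha$. We have $H_7(D)\cong\Z_{2^m}$, and $Sq^2$ is nonzero on the class dual to $\alpha$, as one sees by collapsing $P$. So the 8-cell is attached by $2^m\iota_7+a\eta$, for a suitable generator $\iota_7$, where $a$ is $\alpha$ or $\alpha+p$. Since $m\leq r$, there is a map $M^6_{2^r}\to M^6_{2^m}$ of degree one on the bottom cell. We may therefore take $a$ as the bottom class of the summand $M^6_{2^r}$. This proves \eqref{D}.

By \eqref{HM} and Proposition \ref{propB}, the map $(\gamma,\wh\alpha):G\vee\wh{S^6}\to B\vee S^6$ is injective on $\pi_k$ for $k\leq10$, with complement $\Gamma_k$. The map $\wh f$ factors through it by
\[u=f_0\vee(f_0\wedge1)\vee(f_0\wedge1\wedge1):\wh K\to\wh P\vee\wh{S^6}\subset G\vee\wh{S^6}.\]
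The cone of $u$ is $G\cup_{\wh P}\wh D$, which is $U_m\vee\wh T$ by \eqref{D}. Lemma \ref{compare} yields
\begin{equation}\label{formula}
\pi_k(\wt X)\cong\Gamma_k\oplus\pi_k(U_m)\oplus\pi_k(\wh T),\qquad k\leq10.
\end{equation}
By \eqref{stable} and Lemma \ref{smash}, the last summand is as follows.
\[\begin{array}{c|c|c}
&s<\infty&s=\infty\\ \hline
\pi_8(\wh T)&\Z_2^2\oplus\Z_{2^r}&\Z_2^2\oplus\Z_{2^r}\\
\pi_9(\wh T)&\Z_2^2\oplus\Z_4\oplus\Z_{2^t}\oplus\Z_{2^m}&\Z_2^2\oplus\Z_4\oplus\Z_{2^r}\\
\pi_{10}(\wh T)&\Z_8\oplus\Zm{m}{3}\oplus\Z_{2^t}\oplus\Z_{2^{m+1}}\oplus\Z_{2^r}&\Z_8\oplus\Zm{r}{3}\oplus\Z_{2^r}^2
\end{array}\]
Together with \eqref{U}, \eqref{XX} and Proposition \ref{propB}, this proves Theorem \ref{main} for $r\geq2$.

\subsection{Calculating $\pi_k(X)$ for $r=1$}

The term $x\nu'$ in $\theta$ prevents us from treating the 7-cell as above. The argument of Section \ref{sub:r2} does apply to $Z$, with $K=P$. It gives
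\[\pi_k(Z)=\Gamma_k\oplus\pi_k(U_1)\oplus\pi_k(\wh T),\qquad T=C^{8,1},\quad k\leq10.\]
The bottom class $a$ of $T$ is $\alpha$ or $\alpha+p$. As $2p=0$, we have $\theta=2a+x\nu'$. Lemma \ref{rel} gives the exact sequence
\begin{equation}\label{LES}
\pi_k(\wh{S^6})\xrightarrow{\wh\theta_*}\pi_k(Z)\to\pi_k(\wt X)\to\pi_{k-1}(\wh{S^6})\xrightarrow{\wh\theta_*}\pi_{k-1}(Z),\qquad k\leq10.
\end{equation}

We first compute $\wh\theta_*$. On the summand $S^6$, \eqref{relB} gives
\[\theta\eta=\begin{cases}h'-4h\neq0,&s=1,\\2h'\neq0,&s=2,\\0,&s\geq3,\end{cases}\qquad\theta\eta^2=2\epsilon_s\xi,\qquad\theta\nu=2a\nu.\]
For $k=8,9,10$, the groups $\pi_k(S^6\wedge B')$ are
\[\begin{array}{llll}
\Z_{(2)}\{\iota\wedge x\},&\Z_{2N}\{\iota\wedge z\},&\Z_2\{(\iota\wedge z)\eta\}&\quad(s<\infty),\\
\Z_{(2)}\{\iota\wedge x\},&0,&\Z_{(2)}\{\iota\wedge\zeta\}&\quad(s=\infty).
\end{array}\]
The only other generator in this range is $\iota\wedge x\wedge x\in\pi_{10}(\wh{S^6})$. We examine the contribution of $x\nu'$ on these classes.
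\begin{itemize}
\item $[x\nu',x]=0$, because $S^3$ is a group.
\item In $S^3\vee S^4$, the class $[x\nu',z]$ is killed by $4$ and projects trivially to each sphere. By Hilton's theorem it lies in the span of $2p\nu$ and $[p,x]\eta$. In $Z$ we have $2p=0$ and $[p,x]\eta=[p,x\eta]=N[p,z]=0$. So $[x\nu',z]=0$ in $Z$.
\item If $s=\infty$, the map $[x\nu',1_B]$ factors through the top cell of $S^6\wedge\CP$. Its value on $\iota\wedge\zeta$ is therefore $2\kappa$, with $\kappa$ in the finite group $\pi_{10}(B)$. We absorb this by replacing the generator $a\wedge\zeta$ of an infinite cyclic summand by $a\wedge\zeta+\kappa$.
\end{itemize}
Thus, on these classes, $\wh\theta_*$ acts by substituting $2a$ for $\iota$.

By \eqref{stable1}, \eqref{U} and Lemma \ref{smash}, the cokernel of $\wh\theta_*$ in dimension $k$ is $\Gamma_k\oplus Q_k$, except that $\Gamma_8=\Z_4$ is replaced by $\Z_2$ when $s=1$. Here $Q_k$ is given by
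\[\begin{array}{c|c|c|c}
&Q_8&Q_9&Q_{10}\\ \hline
s<\infty&\Z_2^5&\Z_2^8&\Z_2^4\oplus\Z_4^2\oplus\Zm{s+1}{3}\\
s=\infty&\Z_2^2&\Z_2^3&\Z_2^3
\end{array}\]
The kernel of $\wh\theta_*$ in dimension $7$ is $\Z_2\{\eta\}$ for $s\geq3$, and zero otherwise. In dimension $8$ it is $\Z_2\{\eta^2\}$ for $s\geq2$, and zero otherwise. In dimension $9$ it is $\Z_4\{2\nu\}\oplus\Z_2\{(\iota\wedge x)\eta\}$, where the second summand is absent for $s=\infty$. It remains to solve the extensions in \eqref{LES}.

\medskip\noindent\emph{Dimension $8$.}
Only $3\leq s\leq\infty$ needs an argument. By \eqref{Mtilde} with $c$ odd, $x\nu'\eta=0$ in $M_2^3$. So \eqref{relY} gives $g\nu_4=\pm(N/2)[g,z]$ in $M_2^3\vee S^4$ for finite $s$, and $g\nu_4=0$ in $M_2^3$ for $s=\infty$. By Lemma \ref{gray}, $\pi_8(X)\to\pi_8(S^5)=\Z_8$ is onto. By \eqref{XX}, some $\lambda\in\pi_8(\wt X)$ then maps to $\nu_5$.

The subgroup $\Gamma_8\oplus Q_8$ has index $2$ and exponent $4$. Hence $\lambda$ lies outside it and has order $8$, and the subgroup is the preimage of $\langle2\nu_5\rangle$. Since $\xi$ maps to $\pm2\nu_5$, we conclude that
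\[\pi_8(\wt X)\cong\Z_8\oplus\Gamma_8/\langle\xi\rangle\oplus Q_8.\]

\medskip\noindent\emph{Dimension $9$.}
For $s\geq3$, the class $\lambda$ lifts $\eta$. So $\lambda\eta$ is a lift of $\eta^2$ of order $2$, and the sequence splits. For $s=2$,
\[\theta\eta\bar\eta=h'\circ2\iota_7\circ\bar\eta=h'\eta^2q.\]
By Lemma \ref{ext}, $\eta^2$ has a lift whose double generates $\Gamma_9$. So in this case $\pi_9(\wt X)\cong\Z_4\oplus Q_9$.

\medskip\noindent\emph{Dimension $10$.}
We show that the sequence splits. Let $\bar\beta:M_4^9\to S^6$ extend $2\nu$; it is a suspension. Then $\nu'\bar\beta=0$, because $[M_4^9,S^3]=0$. In $T$ we have $(2a)\bar\beta=\kappa q$ with $\kappa\in\pi_{10}(T)=\Z_2\{b\nu\}$. This composite vanishes in $T/S^6=M_2^7$, where $b\nu$ is not divisible by $4$. So $\kappa=0$, and Lemma \ref{ext} gives a lift of $2\nu$ of order $4$. Similarly,
\[\wh\theta\circ(\iota\wedge x)\bar\eta=(a\wedge x)\eta^2q=0,\]
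because $a\eta^2=0$ in $T$. So for finite $s$, the class $(\iota\wedge x)\eta$ has a lift of order $2$.

\medskip
These results and \eqref{XX} give the groups stated for $r=1$. The proof of Theorem \ref{main} is complete.

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{smash}]
All the groups are stable, and the first assertion is the Hurewicz theorem. Put $R=H_6(T)$. The map from $\Sigma^{-2}\CP$ to connective complex $K$-theory $ku$ is 3-connected. Hence $\pi_k(T\wedge\CP)\cong ku_{k-2}(T)$ for $k\leq10$. The reduced homology of $T$ lies in degrees $6$ and $7$, so for $k=8,9,10$ these groups are
\[R\{a\wedge x\},\qquad H_7(T),\qquad R\{a\wedge\zeta\}.\]
This settles the case $s=\infty$.

For $s<\infty$, the cofibration $S^3\xrightarrow{z}B'\to\CP\xrightarrow{Nq}S^4$ gives the exact sequence
\[\pi_{k+1}(T\wedge\CP)\xrightarrow{Nq_*}\pi_{k-3}(T)\xrightarrow{\wedge z}\pi_k(T\wedge B')\to\pi_k(T\wedge\CP)\xrightarrow{Nq_*}\pi_{k-4}(T).\]
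The image of $q_*$ is the kernel of multiplication by $\eta$. If $T=M^6_{2^m}$, then $N$ kills both $\pi_6(T)$ and $\pi_7(T)=\Z_2\{a\eta\}$. The first row of the table follows.

In the other two cases $\pi_7(T)=\Z_{2^{m+1}}\{b\}$, with $a\eta=2^mb$ and $b\eta\neq0$. So the image of $q_*$ in $\pi_7(T)$ is generated by $2b$, which is killed by $N$. On $R\{a\wedge\zeta\}$ the map $Nq_*$ is multiplication by $2N$. We obtain
\begin{gather*}
0\to(R/2NR)\{a\wedge z\}\to\pi_9(T\wedge B')\to\Z_{2^m}\{b\wedge x\}\to0,\\
0\to\Z_{2^{m+1}}\{b\wedge z\}\to\pi_{10}(T\wedge B')\to\ker(2N:R\to R)\to0.
\end{gather*}
The first sequence splits, since $2^m(b\wedge x)=(a\wedge x)\eta=N(a\wedge z)$ and $2^m$ divides $N$. For $T=C^{8,m}$ the last term of the second sequence is zero.

For $T=C_r^{8,m}$ that term is $\Z_{2^t}$, and $H_{10}(T\wedge B')\cong\Z_{2^m}^2$. The kernel of the Hurewicz map in dimension $10$ comes from the 9-skeleton $M^8_{2^r}\vee S^9\vee S^9$. It has exponent at most $2$, because $(a\wedge x)\eta^2=0$ in $T\wedge B'$. Thus $2^{m+1}$ kills $\pi_{10}(T\wedge B')$. A cyclic subgroup of order $2^{m+1}$ is then a direct summand, and the second sequence splits.
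\end{proof}

\end{document}
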